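\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\s}{\mathsf{s}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tint}{{\textstyle\int}}

\title{A short proof of Batalin--Vilkovisky formality\\
  for Chern--Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

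\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Getzler's theorem that the local functionals
  of Chern--Simons theory with a semisimple gauge algebra form a
  homotopy abelian differential graded Lie algebra. One explicit
  homotopy contracts the variational complex of the interacting theory
  onto the Chevalley--Eilenberg complex, and Cartan's formula shows that
  invariant cochains commute. We use neither spectral sequences nor the
  theory of invariant polynomials.
\end{abstract}

\section{Introduction}

The deformations of a classical field theory are governed by a
differential graded (dg) Lie algebra: its local functionals, with the
Batalin--Vilkovisky antibracket and the differential $\s=(S,-)$
determined by the action $S$. A dg Lie algebra is \textbf{homotopy
abelian} if a chain of quasi-isomorphisms of dg Lie algebras joins it to
one with zero bracket. When this happens, every first-order deformation
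extends to all orders.

Let $\g$ be a finite-dimensional real Lie algebra with a nondegenerate
invariant symmetric form $\la-,-\ra$, not necessarily definite, and let
$(\CF,\s)$ be the sheaf of local functionals of the corresponding
Chern--Simons theory on $\R^3$. Getzler \cite[Theorem~5.1]{Getzler}
proved that if $\g$ is semisimple, then $(\CF,\s)$ is homotopy abelian,
and receives a quasi-isomorphism of dg Lie algebras from the reduced
cohomology $\tau_{\ge1}H^{*+3}(\g)$, with zero differential and zero
bracket. This is Theorem~\ref{main} below.

The fields of the theory assemble into a superconnection $\bA$
\cite{AS}, and a Lie algebra cochain $f\in C^*(\g)$ determines the
functional $\Phi f=\int f(\bA)$. It is well known that $\Phi$ preserves
differentials and brackets \cite{AKSZ,CF}. Two things remain to be shown:
that $\Phi$ is a quasi-isomorphism, and that invariant cochains commute.

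The first is known for all AKSZ models, by work of Barnich and Grigoriev
\cite{BG}; see \cite[Section~14]{BBH} for the earlier calculation in
Chern--Simons theory, and \cite{BK} for a global version. Both \cite{BG}
and \cite{Getzler} begin with the abelian theory. They sort the jet
variables into contractible pairs, using Young diagrams in \cite{BG} and
a filtration in \cite{Getzler}, then solve the descent equations, and
finally restore the interaction. Getzler also uses the Soloviev bracket
and a covariant master equation to construct the morphism. For the second
statement, he appeals to Chevalley's theorem on trace polynomials, and to
the theorem that $H^*(\g)$ is generated by transgressions.

Our proof treats the interacting theory directly. We factor $\Phi$
through the complex $\Om_+$ of forms on jet space that vanish when the
fields do, and show that each arrow in
\begin{equation*}
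  \tau_{\ge1}C^*(\g)^\g \hookrightarrow \tau_{\ge1}C^*(\g)
  \xrightarrow{\ f\mapsto f(\bA)\ } \Om_+ \xrightarrow{\ \int\ } \CF
\end{equation*}
is a quasi-isomorphism. Section~2 fixes the notation. Section~3 handles
the last arrow by the algebraic Poincar\'e lemma, for which we include a
short proof. The main step is the middle arrow, in Section~4. We take as
coordinates all derivatives of $\bA$ with respect to $t^i$ and $dt^i$, and
write down a vector field whose commutator with the full differential
generates the dilations of these coordinates. The interaction enters only
through the fact that it contains no derivatives. The appendix handles
the first arrow, and shows in a few lines that the bracket of two
invariant cochains is an invariant coboundary, hence zero. Beyond the
basic formalism of the antibracket, the one substantial result we quote
is Weyl's theorem on complete reducibility.

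These devices have precedents; our contribution is the shorter route
that they make together. The coordinates of Section~4 are super-jet
coordinates, as used by Grigoriev and Kotov \cite{GK}. The homotopy is a
form of the radial one in the ordinary Poincar\'e lemma. Contracting the
total differential on jet space is a method developed by Brandt
\cite{Brandt}, and writing derivatives as commutators with the
differential is a technique of Sorella \cite{Sorella}. The algebraic
Poincar\'e lemma is classical \cite{Olver}; for its relation to flatness
over differential operators, compare \cite[Chapter~5]{Costello}. For
simple $\g$, De Concini, Papi and Procesi \cite[Section~2]{DPP} show that
the primitive invariant cochains commute, again using transgression.
Their paper also contains the two observations on which our appendix
rests: contractions of invariant cochains are coboundaries, and invariant
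coboundaries vanish. Applying these to arbitrary invariants removes the
need to know generators.

The results of \cite{Getzler} on the Soloviev bracket are not part of the
theorem considered here, and we neither use nor reprove them.

\section{The Chern--Simons action and the antibracket}

Repeated indices are summed, derivatives act from the left, and
commutators of operators are graded. All of our dg Lie algebras are
shifted, as is usual for the antibracket, so that the bracket on $\CF$
has degree $1$.

Let $U\subset\R^3$ be an open ball, possibly all of $\R^3$, with
coordinates $t^i$ vanishing at its centre. Let $\CO$ be the algebra of
polynomial, real analytic or smooth functions on $U$. The fields
$c,A_i,A^{+i},c^+$ take values in $\g$ and have ghost numbers
$1,0,-1,-2$, which determine their parities. The \textbf{jet variables}
are the symbols $u_\alpha=\p^\alpha u$, where $u$ runs over the components
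of the fields and $\alpha\in\mathbb{N}^3$. Let $\CA$ be the algebra of
polynomials in the jet variables with coefficients in $\CO$, let $\p_i$ be
the total derivatives, and put
\begin{equation*}
  \CF = \CA \big/ \textstyle\sum_i \p_i\CA .
\end{equation*}
We use the same letter for the sheaf associated to these quotients.

One may also allow analytic or smooth dependence on $t$ and finitely many
jet variables of ghost number $0$. The proofs are written to cover these
choices too, derivations being understood to obey the chain rule. Allowing
power series in the antifields adds nothing at fixed ghost number and
finite jet order, since the ghosts are odd.

Write $\theta^i=dt^i$, and let $\Om=\CA[\theta^1,\theta^2,\theta^3]$,
graded by ghost number plus form degree. Put
\begin{equation*}
  d=\theta^i\p_i , \qquad \iota_i=\p/\p\theta^i , \qquad
  \sigma_i=\half\epsilon_{ijk}\theta^j\theta^k , \qquad
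  v=\theta^1\theta^2\theta^3 .
\end{equation*}
The map $\int:\Om\to\CF$ sends $av$ to the class of $a\in\CA$, and kills
forms of lower degree. Thus $\int d\om=0$. The \textbf{superconnection} is
the element of degree $1$
\begin{equation*}
  \bA = c + A_i\theta^i - A^{+i}\sigma_i + c^+v \in \Om\otimes\g .
\end{equation*}

An \textbf{evolutionary vector field} is a derivation $X$ of $\CA$ that
kills $\CO$ and commutes with the $\p_i$. Extended to $\Om$ by
$X\theta^i=0$, it commutes with $d$, $\iota_i$ and $\int$. It is determined
by $X\bA\in\Om\otimes\g$, which may be prescribed arbitrarily.

Let $F\in\CF$ have ghost number $|F|$, and denote its variational
derivatives by $F_c$, $F_{A_i}$, $F_{A^{+i}}$ and $F_{c^+}$, regarded as
$\g$-valued by means of $\la-,-\ra$. The antibracket is
\begin{equation*}
  (F,G) = \tint \Bigl( \la F_{A_i},G_{A^{+i}}\ra
  + (-1)^{|F|}\la F_{A^{+i}},G_{A_i}\ra
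  - (-1)^{|F|}\la F_c,G_{c^+}\ra - \la F_{c^+},G_c\ra \Bigr) v .
\end{equation*}
Collect the variational derivatives into the form
\begin{equation*}
  \nabla F = (-1)^{|F|}F_{c^+} - F_{A^{+i}}\theta^i
  + (-1)^{|F|}F_{A_i}\sigma_i + F_c\,v .
\end{equation*}
Since $\theta^i\sigma_j=\delta^i_jv$, the first variation formula and the
antibracket become
\begin{align}
  XF &= \tint\la X\bA,\nabla F\ra
  \quad\text{for all evolutionary $X$}, \label{gradient} \\
  (F,G) &= (-1)^{|F|+1}\tint\la\nabla F,\nabla G\ra . \label{bracket}
\end{align}
Call any form of degree $|F|+2$ that satisfies \eqref{gradient} a
\textbf{gradient} of $F$. Any gradients may be used in \eqref{bracket},
because every element of $\Om\otimes\g$ equals $X\bA$ for some $X$, and
the pairing is graded symmetric.

The Chern--Simons action is
\begin{align*}
  S &= \tint\bigl(\half\la\bA,d\bA\ra
  + \tfrac16\la\bA,[\bA,\bA]\ra\bigr) \\
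  &= \tint\Bigl(\half\epsilon^{ijk}\la A_i,\p_jA_k+\tfrac13[A_j,A_k]\ra
  + \la A^{+i},\p_ic+[A_i,c]\ra + \half\la c^+,[c,c]\ra\Bigr)v ,
\end{align*}
and $\s=(S,-)$. The component action in \cite[Sections~4 and~5]{Getzler}
is obtained by reversing the signs of $c$ and $c^+$, which preserves the
antibracket.

\begin{lemma}
  \label{D}
  Let $Q$ be the evolutionary vector field with
  $Q\bA=-d\bA-\half[\bA,\bA]$, and let $D=d+Q$. Then
  $\int D\om=\s\int\om$, $D^2=0$, and
  \begin{equation}
    \label{relations}
    D\bA=-\half[\bA,\bA] , \qquad [D,\p_i]=0 , \qquad [D,\iota_i]=\p_i .
  \end{equation}
\end{lemma}
\begin{proof}
  For evolutionary $X$, we have
  \begin{equation*}
    X\la\bA,d\bA\ra = 2\la X\bA,d\bA\ra - d\la\bA,X\bA\ra , \qquad
    X\la\bA,[\bA,\bA]\ra = 3\la X\bA,[\bA,\bA]\ra .
  \end{equation*}
  So $-Q\bA$ is a gradient of $S$, and \eqref{gradient} and
  \eqref{bracket} give $\s G=QG$. This proves the first assertion. The
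  relations \eqref{relations} hold because $[d,\iota_i]=\p_i$ and $Q$ is
  evolutionary. Finally, $D^2=Q^2$ is evolutionary, and
  $D^2\bA=\half[[\bA,\bA],\bA]=0$ by the Jacobi identity.
\end{proof}

We regard $C^*(\g)$ as the algebra of polynomials in the components of
$c$. Its differential and bracket are
\begin{equation*}
  \delta c=-\half[c,c] , \qquad
  \{f,g\}=(-1)^k\Bigl\la\frac{\p f}{\p c},\frac{\p g}{\p c}\Bigr\ra ,
  \quad f\in C^k(\g) .
\end{equation*}
The constants are central. The quotient by them is the dg Lie algebra
$\tau_{\ge1}C^*(\g)$, which as a complex we identify with the cochains of
positive degree. Substituting $\bA$ for $c$ defines $f(\bA)\in\Om$.

\begin{proposition}
  \label{morphism}
  The formula $\Phi f=\int f(\bA)$ defines a morphism of dg Lie algebras
  $\Phi:\tau_{\ge1}C^{*+3}(\g)\to\CF$.
\end{proposition}
\begin{proof}
  Clearly $\Phi1=0$. By \eqref{relations}, $Df(\bA)=(\delta f)(\bA)$, so
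  $\s\Phi f=\Phi\delta f$. By the chain rule, $(\p f/\p c)(\bA)$ is a
  gradient of $\Phi f$. If $f\in C^k(\g)$, then $|\Phi f|=k-3$, and
  \eqref{bracket} reads $(\Phi f,\Phi g)=\Phi\{f,g\}$.
\end{proof}

\section{The variational complex}

Let $\CA_+\subset\CA$ consist of the functions that vanish when all jet
variables are set to zero, and let $\Om_+=\CA_+[\theta]$. Then
$\CA=\CO\oplus\CA_+$, and $(\Om,D)$ is the direct sum of $(\Om_+,D)$ and
the de Rham complex $\CO[\theta]$. Since $\p_1\CO=\CO$, we have
$\CF=\CA_+/\sum_i\p_i\CA_+$.

\begin{lemma}[Algebraic Poincar\'e lemma]
  \label{Poincare}
  The complex $(\Om_+,d)$ is exact in form degrees less than $3$.
\end{lemma}
\begin{proof}
  Let $R=\R[\p_1,\p_2,\p_3]$. The complex $(M[\theta],\theta^i\p_i)$ makes
  sense for every $R$-module $M$. For $M=R$ it is the tensor product of
  the three injections $\p_i:\R[\p_i]\to\R[\p_i]$, so it is exact below
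  degree $3$. It therefore suffices to show that $\CA_+$ is a direct
  summand of a free $R$-module.

  Let $W$ be the real span of the jet variables, and let the $\p_i$ act on
  $W\otimes\CA$ by the Leibniz rule. This module is free, because
  $\p^\alpha(u\otimes a)$ equals $u_\alpha\otimes a$ plus terms with fewer
  derivatives in the first factor. Multiplication $W\otimes\CA\to\CA_+$ is
  $R$-linear, and by the fundamental theorem of calculus it has the
  section
  \begin{equation*}
    a \mapsto \sum_{u,\alpha} u_\alpha\otimes
    \int_0^1 \frac{\p a}{\p u_\alpha}(t,\lambda u)\,d\lambda ,
  \end{equation*}
  where $\lambda$ multiplies all jet variables. This section is
  $R$-linear: the rescaling commutes with $\p_i$, and
  $[\p/\p u_\alpha,\p_i]=\p/\p u_{\alpha-e_i}$, read as zero if
  $\alpha_i=0$.
\end{proof}

\begin{proposition}
  \label{integral}
  The map $\int:(\Om_+,D)\to(\CF,\s)$, of degree $-3$, is a
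  quasi-isomorphism.
\end{proposition}
\begin{proof}
  It is surjective, so we must show that its kernel is acyclic. Let $\om$
  be a cocycle in the kernel, and let $\om_p$ be its component of highest
  form degree $p$. Then $\om_p=d\eta$ for some $\eta\in\Om_+$ of form
  degree $p-1$. For $p=3$ this holds because $\int\om=0$, and for $p<3$ it
  follows from $d\om_p=0$ and Lemma~\ref{Poincare}. The form $\eta$ lies
  in the kernel, and $\om-D\eta$ has only components of form degree less
  than $p$. Induction on $p$ completes the proof.
\end{proof}

\section{The dilation homotopy}

The operators $\p_i$ and $\iota_i$ on $\Om$ commute with each other in the
graded sense. Let $K$ be the free graded commutative algebra on these six
symbols. It has a basis of monomials $P=\p^\alpha\iota_I$, with
$I\subset\{1,2,3\}$, and we put $w(P)=|\alpha|+|I|$.

At $\theta=0$, the components of the forms $P\bA$ reduce, up to sign, to
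the jet variables, each occurring once. More precisely, for each $\alpha$
the forms $\p^\alpha\iota_I\bA$ are obtained from
$\p^\alpha c,\p^\alpha A_i,\p^\alpha A^{+i},\p^\alpha c^+$ by a triangular
linear substitution over $\R[\theta]$ with diagonal entries $\pm1$. Hence
\begin{equation*}
  t^i , \qquad \theta^i , \qquad P\bA
\end{equation*}
form a system of coordinates for $\Om$. (Functions that are not polynomial
are rewritten by Taylor's formula, which terminates because the $\theta^i$
are nilpotent.)

Let $\kappa$ be the odd derivation of $K$ with $\kappa(\p_i)=\iota_i$ and
$\kappa(\iota_i)=0$. Define a derivation $h$ of $\Om$, of degree $-1$, by
\begin{equation*}
  h\,t^i=0 , \qquad h\,\theta^i=t^i , \qquad h(P\bA)=\kappa(P)\bA .
\end{equation*}

\begin{lemma}
  \label{dilation}
  The derivation $N=Dh+hD$ satisfies
  \begin{equation*}
    Nt^i=t^i , \qquad N\theta^i=\theta^i , \qquad N(P\bA)=w(P)\,P\bA .
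  \end{equation*}
\end{lemma}
\begin{proof}
  The first two formulas follow from $Dt^i=\theta^i$ and $D\theta^i=0$.

  Let $B\subset\Om$ be the subalgebra generated over $\R$ by the
  components of the forms $P\bA$. It is preserved by $\p_i$, $\iota_i$ and
  $h$, and also by $D$, in view of \eqref{relations}. On $B$ we have
  $[h,\p_i]=\iota_i$ and $[h,\iota_i]=0$, since on the generators these
  equations are the Leibniz rule for $\kappa$. The Jacobi identity and
  \eqref{relations} now give, on $B$,
  \begin{align*}
    [N,\p_i] &= [D,[h,\p_i]]+[h,[D,\p_i]] = [D,\iota_i] = \p_i , \\
    [N,\iota_i] &= [D,[h,\iota_i]]+[h,[D,\iota_i]] = [h,\p_i] = \iota_i .
  \end{align*}
  Thus $N(P\bA)=w(P)\,P\bA+P(N\bA)$. But $h\bA=0$, so
  $N\bA=-\half h[\bA,\bA]=0$.
\end{proof}

\begin{theorem}
  \label{quasi}
  For every Lie algebra $\g$ with a nondegenerate invariant symmetric
  form, $\Phi:\tau_{\ge1}C^{*+3}(\g)\to(\CF,\s)$ is a quasi-isomorphism of
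  dg Lie algebras, on each ball $U$ and as a morphism of sheaves.
\end{theorem}
\begin{proof}
  The map $f\mapsto f(\bA)$ identifies $C^*(\g)$ with the subcomplex
  $C\subset\Om$ of polynomials in the coordinate $\bA$ alone. By
  Lemma~\ref{dilation}, $N$ generates the dilations
  \begin{equation*}
    \mu_\lambda : (t,\theta,P\bA) \mapsto
    (\lambda t,\lambda\theta,\lambda^{w(P)}P\bA) ,
    \qquad 0\le\lambda\le1 .
  \end{equation*}
  Every coordinate other than $\bA$ has positive weight, so $\mu_0$ is a
  projection onto $C$. The operator
  \begin{equation*}
    T\om = \int_0^1 (\mu_\lambda\om-\mu_0\om)\,\frac{d\lambda}{\lambda}
  \end{equation*}
  satisfies $NT=TN=1-\mu_0$; on monomials of positive weight, it just
  divides by the weight. Since $h$, $N$ and $T$ kill $C$, they descend to
  $\Om/C$. There, $N=Dh+hD$ is both invertible and null-homotopic, so
  $\Om/C$ is acyclic.

  Thus $C^*(\g)\to\Om$ is a quasi-isomorphism. It is the direct sum of
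  $\R\to\CO[\theta]$ and $\tau_{\ge1}C^*(\g)\to\Om_+$, so the latter is a
  quasi-isomorphism as well. Propositions \ref{morphism} and
  \ref{integral} give the theorem on $U$. The map $\Phi$ commutes with
  restriction and does not depend on the centre of $U$, so the statement
  for sheaves follows on passing to stalks.
\end{proof}

\begin{theorem}
  \label{main}
  If $\g$ is semisimple, the dg Lie algebra $(\CF,\s)$ of Chern--Simons
  theory is homotopy abelian. Applying $\Phi$ to invariant cochains gives
  an injective quasi-isomorphism of dg Lie algebras
  \begin{equation*}
    \bigl(\tau_{\ge1}H^{*+3}(\g),0\bigr) \hookrightarrow (\CF,\s) ,
  \end{equation*}
  where the source has zero bracket. This holds on each ball, on $\R^3$,
  and for sheaves.
\end{theorem}
\begin{proof}
  By Proposition~\ref{invariants},
  $\tau_{\ge1}C^*(\g)^\g\cong\tau_{\ge1}H^*(\g)$ is a subalgebra of
  $\tau_{\ge1}C^*(\g)$ with zero differential and zero bracket, and its
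  inclusion is a quasi-isomorphism. Compose this inclusion with $\Phi$ and
  apply Theorem~\ref{quasi}. A quasi-isomorphism out of a complex with
  zero differential is injective.
\end{proof}

\begin{remark}
  Up to sign conventions, $\Phi$ is the morphism constructed in
  \cite{Getzler}. The functionals used there are, in our notation,
  $G_i=-\half\int\la\bA,\iota_i\bA\ra$. The form $-\iota_i\bA$ is a
  gradient of $G_i$, so $(G_i,-)$ is induced by the evolutionary vector
  field $\Gamma_i$ with $\Gamma_i\bA=\iota_i\bA$. It follows that
  $\Gamma_1\Gamma_2\Gamma_3f(\bA)=\iota_1\iota_2\iota_3f(\bA)$. Setting
  $\theta=0$ gives $(G_1,(G_2,(G_3,\int f(c)v)))=(-1)^k\Phi f$ for
  $f\in C^k(\g)$.
\end{remark}

\appendix

\section{Invariant cochains of a semisimple Lie algebra}

For $x\in\g$, let $\ii_x$ be the odd derivation of $C^*(\g)$ with
$\ii_xc=x$, and let $L_x=[\delta,\ii_x]$. Then $L_xc=-[x,c]$, so $L_x$ is
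the coadjoint action. Let $e_a$ and $e^a$ be bases of $\g$ dual under
$\la-,-\ra$, and write $c=c^ae_a$. Evaluating on $c$ verifies the
identities
\begin{equation*}
  [L_x,\ii_y]=\ii_{[x,y]} , \qquad \delta=\half c^aL_{e_a} .
\end{equation*}
We use Weyl's theorem: every finite-dimensional module over a semisimple
Lie algebra in characteristic zero is completely reducible
\cite[Chapter~III]{Jacobson}. The first part of the following proposition
is due to Chevalley and Eilenberg \cite{CE}.

\begin{proposition}
  \label{invariants}
  Let $\g$ be semisimple.
  \begin{enumerate}
  \item The differential vanishes on $C^*(\g)^\g$, and
    $C^*(\g)^\g\to H^*(\g)$ is an isomorphism.
  \item If $f,g\in C^*(\g)^\g$, then $\{f,g\}=0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The formula for $\delta$ shows that it kills invariants. Write
  $C^*(\g)=C^*(\g)^\g\oplus C'$, where $C'$ is the sum of the nontrivial
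  irreducible submodules. As $\delta$ commutes with the $L_x$, the summand
  $C'$ is a subcomplex. Its cohomology has no trivial constituent, and yet
  $L_x=[\delta,\ii_x]$ acts on it by zero. So $C'$ is acyclic, which proves
  the first part.

  Now let $f$ and $g$ be invariant. For every $y\in\g$, we have
  $\delta\ii_yf=L_yf-\ii_y\delta f=0$, and likewise $\delta\ii_yg=0$.
  Therefore
  \begin{equation*}
    \ii_{[x,y]}f = L_x\ii_yf = \delta(\ii_x\ii_yf) .
  \end{equation*}
  Since $\g=[\g,\g]$, every contraction of $f$ is a coboundary. Each term
  of $\{f,g\}=\pm\,\ii_{e_a}f\cdot\ii_{e^a}g$ is then a coboundary times a
  cocycle, so $\{f,g\}$ is a coboundary. It is also invariant, because
  $f$, $g$ and $\la-,-\ra$ are. By the first part, it vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKSZ} M.~Alexandrov, M.~Kontsevich, A.~Schwarz and
  O.~Zaboronsky, \emph{The geometry of the master equation and topological
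  quantum field theory}, Internat. J. Modern Phys. A \textbf{12} (1997),
  1405--1429.

\bibitem{AS} S.~Axelrod and I.~M.~Singer, \emph{Chern--Simons perturbation
  theory}, arXiv:hep-th/9110056.

\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST
  cohomology in gauge theories}, Phys. Rep. \textbf{338} (2000), 439--569.

\bibitem{BG} G.~Barnich and M.~Grigoriev, \emph{A Poincar\'e lemma for
  sigma models of AKSZ type}, J. Geom. Phys. \textbf{61} (2011), 663--674.

\bibitem{BK} G.~Bonavolont\`a and A.~Kotov, \emph{Local BRST cohomology
  for AKSZ field theories: a global approach I}, arXiv:1310.0245.

\bibitem{Brandt} F.~Brandt, \emph{Local BRST cohomology and covariance},
  arXiv:hep-th/9604025.

\bibitem{CF} A.~S.~Cattaneo and G.~Felder, \emph{On the AKSZ formulation
  of the Poisson sigma model}, Lett. Math. Phys. \textbf{56} (2001),
  163--179.

\bibitem{CE} C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of Lie
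  groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948),
  85--124.

\bibitem{Costello} K.~Costello, \emph{Renormalization and effective field
  theory}, Math. Surveys Monogr. 170, Amer. Math. Soc., 2011.

\bibitem{DPP} C.~De Concini, P.~Papi and C.~Procesi, \emph{The adjoint
  representation inside the exterior algebra of a simple Lie algebra},
  arXiv:1311.4338.

\bibitem{Getzler} E.~Getzler, \emph{Batalin--Vilkovisky formality for
  Chern--Simons theory}, J. High Energy Phys. \textbf{12} (2021), 105;
  arXiv:2110.10209.

\bibitem{GK} M.~Grigoriev and A.~Kotov, \emph{Gauge PDE and AKSZ-type
  sigma models}, arXiv:1903.02820.

\bibitem{Jacobson} N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{Olver} P.~J.~Olver, \emph{Applications of Lie groups to
  differential equations}, Grad. Texts in Math. 107, Springer, 1986.

\bibitem{Sorella} S.~P.~Sorella, \emph{Algebraic characterization of the
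  Wess--Zumino consistency conditions in gauge theories},
  arXiv:hep-th/9302136.

\end{thebibliography}

\end{document}
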